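\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddbar}{\partial\overline\partial}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Two-Point Estimate for the Homogeneous Complex Monge-Amp\`ere Equation in a $\C$-Convex Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega_0\Subset\Omega_1$ be smoothly bounded strongly $\C$-convex domains in $\C^n$, $n\geq2$, and let $\Phi$ solve the homogeneous complex Monge-Amp\`ere equation between them, with boundary values $0$ and $1$. Jingchen Hu proved that $\Phi$ has no critical points, that its sublevel sets are strongly $\C$-convex, and that $\iu\ddbar\Phi$ has rank $n-1$. We give a short proof. All three statements follow from the inequality $|\partial\Phi(x)\cdot(y-x)|\geq\kappa|y-x|^2$ for $\Phi(y)\leq\Phi(x)$, which we obtain by applying Stokes' theorem directly to the $C^{1,1}$ solution.
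\end{abstract}

\section{Introduction}

\subsection{Related Research and the Main Results}

When an elliptic equation is solved between two nested convex domains, with constant values on each boundary, one expects the level sets of the solution to be convex. For the Laplacian and related operators this has been proved in three ways: by maximum principles for functions of several points \cite{Gabriel,Lewis,RosayRudin,Weinkove}, by a constant rank theorem together with a deformation of the ring \cite{Korevaar}, and by estimates for the curvature of the level sets \cite{MaOuZhang}.

For the homogeneous complex Monge-Amp\`ere equation, the case of two convex domains is treated in \cite{LLS}. When the inner domain is replaced by a pole, the convexity and linear convexity of the sublevel sets belong to Lempert's theory of the pluricomplex Green function \cite{Lempert81,Lempert85}; see \cite{NikolovZwonek} for recent results. The present paper concerns rings whose boundaries are convex only in the complex tangential directions. We write $z=(z',z^n)\in\C^{n-1}\times\C$.

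\begin{definition}[Strong $\C$-Convexity]\label{def:convex}
A bounded connected open set $E\subset\C^n$ with $C^{1,1}$ boundary is strongly $\C$-convex if each point of $\partial E$ is the origin of complex affine coordinates in which $E$ is locally $\{\Ree z^n>\rho(z',\Imm z^n)\}$, where $\rho\in C^{1,1}$, $\rho(0)=0$, $\nabla\rho(0)=0$ and, for some $\mu>0$,
\begin{align}\label{eq:def}
\rho(z',0)\geq\mu|z'|^2 .
\end{align}
\end{definition}

\begin{problem}[The Dirichlet Problem in a $\C$-Convex Ring]\label{prob}
Let $\Omega_0,\Omega_1\subset\C^n$, $n\geq2$, be smoothly bounded and strongly $\C$-convex, with $\overline{\Omega_0}\subset\Omega_1$, and put $\MR=\Omega_1\setminus\overline{\Omega_0}$. We seek $\Phi\in C(\overline\MR)$, plurisubharmonic in $\MR$, with
\begin{align}\label{eq:HCMA}
(\iu\ddbar\Phi)^n=0\ \text{ in }\MR,\qquad
\Phi=0\ \text{ on }\partial\Omega_0,\qquad
\Phi=1\ \text{ on }\partial\Omega_1 .
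\end{align}
\end{problem}

The solution is unique, and it lies in $C^{1,1}(\overline\MR)$ by a theorem of P.~Guan \cite{Guan}. We extend it by $0$ to $\Omega_0$. Derivatives on $\partial\Omega_0$ are always taken from the side of $\MR$. Our purpose is to give a new proof of the main theorem of Hu's paper \cite{Hu}. We include in the statement the strict plurisubharmonicity of $e^\Phi$, which is also proved there. Let $\omega_0=\iu\sum_j dz^j\wedge d\overline{z^j}$.

\begin{theorem}[Hu's Maximum Rank Theorem]\label{thm:main}
Let $\Phi$ solve Problem \ref{prob}. There is a constant $c>0$ for which the following hold.
\begin{itemize}
\item[(a)] $|\nabla\Phi|\geq c$ on $\overline\MR$.
\item[(b)] For $0<t<1$, the set $\Omega_t=\{z\in\Omega_1:\Phi(z)<t\}$, whose closure is $\{\Phi\leq t\}$, is a strongly $\C$-convex domain. In (\ref{eq:def}) one can use unitary coordinates and $\mu=c$.
\item[(c)] $\iu\ddbar\Phi$ has rank $n-1$ almost everywhere in $\MR$. Moreover, as currents on $\MR$,
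\begin{align}\label{eq:rank}
(\iu\ddbar\Phi)^{n-1}\wedge\omega_0\geq c\,\omega_0^n,
\qquad
\iu\ddbar e^\Phi\geq c\,\omega_0 .
\end{align}
\end{itemize}
\end{theorem}

We deduce it from a single global inequality.

\begin{theorem}[Two-Point Estimate]\label{thm:two}
Let $\Phi$ solve Problem \ref{prob}. There is $\kappa>0$ such that
\begin{align}\label{eq:two}
\Big|\sum_{j=1}^n\Phi_j(x)(y^j-x^j)\Big|\geq\kappa|y-x|^2
\qquad\text{for } x\in\overline\MR,\ y\in\overline{\Omega_1},\ \Phi(y)\leq\Phi(x).
\end{align}
The largest constant which works for $x\in\partial\MR$ works for all $x\in\overline\MR$.
\end{theorem}

\begin{remark}
The resulting bounds are explicit: $|\nabla\Phi|\geq\kappa\diam\Omega_0$, one can take $\mu=2\kappa/\max|\nabla\Phi|$, and almost everywhere $n-1$ eigenvalues of $(\Phi_{j\overline k})$ are at least $2\kappa$.
\end{remark}

\subsection{Main Ideas of the Proof}

The proof in \cite{Hu} measures convexity by a function of the second derivatives of $\Phi$. A maximum principle for that function involves four derivatives, so the equation is approximated by a Hessian quotient equation. The estimate also presupposes the convexity to be proved, so the ring is deformed to a spherical shell, using Lempert's theory, and a continuity argument is carried out.

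We use instead the function
\begin{align}\label{eq:F}
F(x,y)=\partial\Phi(x)\cdot(y-x)=\sum_j\Phi_j(x)(y^j-x^j),
\end{align}
which contains only first derivatives. As motivation, suppose that $\Phi$ is smooth and that $\iu\ddbar\Phi$ has rank $n-1$. Its null spaces are then tangent to a foliation by complex curves, along which $\Phi$ is harmonic and $\partial\Phi$ is holomorphic \cite{BedfordKalka,BedfordBurns}. On a product of two leaves, $\Phi(x)-\Phi(y)$ is pluriharmonic, and $\log(|y-x|^2/|F|)$ is plurisubharmonic where $F\neq0$. This suggests (\ref{eq:two}).

There are two obstacles: no foliation is available, and $F$ might vanish. Proposition \ref{prop:max} removes both. If the estimate failed, there would be a closed form of compact support which is positive on the null spaces of the complex Hessian, even at the zeros of $F$. Its product with a suitable exact form would have positive integral, contrary to Stokes' theorem. We apply the proposition twice: on $\MR$, with $y\in\Omega_0$ fixed, and then on $\MR\times\MR$. Neither the equation nor the ring is perturbed.

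Several ingredients have earlier sources. Two-point functions are familiar from the real theory, and the closest to ours is Weinkove's \cite{Weinkove}, which also contains the gradient. For a single boundary, (\ref{eq:two}) is the definition of strong $\C$-linear convexity used by Lanzani and Stein \cite{LanzaniStein}. Tangent hyperplanes moving holomorphically along a leaf are central to \cite{Lempert81}. For $n=1$, Hu \cite{Hu} uses $z\Phi_z=-F(z,0)$, with a deformation, to exclude critical points. Pairing closed forms with positive currents is a tool from the study of hulls \cite{DuvalSibony}, and maximum principles for directed currents can be found in \cite{Sibony}.

\subsection{Notation, Conventions and Quoted Results}\label{sec:notation}

We write $\Phi_j=\partial\Phi/\partial z^j$, $\Phi_{j\overline k}=\partial^2\Phi/\partial z^j\partial\overline{z^k}$ and $a\cdot b=\sum a_jb^j$. Norms are Euclidean, so $|\nabla\Phi|=2|\partial\Phi|$. Greek indices run from $1$ to $n-1$. We put $d^c=\iu(\dbar-\partial)$. For a real function $g$, this gives $dd^cg=2\iu\ddbar g$ and $dg\wedge d^cg=2\iu\,\partial g\wedge\dbar g\geq0$.

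A function $U\in C^{1,1}_{\rm loc}$ is twice differentiable almost everywhere, and its pointwise and distributional second derivatives agree. At such a point we denote the null space of its complex Hessian by
\begin{align}
K_z(U)=\Big\{v:\ \sum_kU_{j\overline k}(z)\overline{v^k}=0\ \text{ for all }j\Big\}.
\end{align}
We will use forms $\alpha$ such that $\alpha$ and the distributional derivative $d\alpha$ have locally bounded measurable coefficients. The Leibniz rule holds for products of such forms, because their mollifications converge almost everywhere and are locally uniformly bounded. If $\alpha$ has compact support and $d\alpha$ has top degree, then $\int d\alpha=0$, as one sees by testing against a cutoff function. Mollification also shows that for plurisubharmonic $U\in C^{1,1}_{\rm loc}$ the currents $(dd^cU)^k$ are the pointwise products. In particular, (\ref{eq:HCMA}) says that $\dim K_x(\Phi)\geq1$ for almost every $x\in\MR$.

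We quote two theorems, both of which are also background to \cite{Hu}. The first is due to Yuzhakov and Krivokolesko.

\begin{theorem}[{\cite[Proposition 4.6.4]{Hormander}}]\label{thm:YK}
Let $E\subset\C^n$, $n\geq2$, be a bounded connected open set with $C^1$ boundary. Suppose that for each $x\in\partial E$ the affine complex tangent hyperplane at $x$ misses $E$ in a neighborhood of $x$. Then each of these hyperplanes is disjoint from $E$.
\end{theorem}

\begin{theorem}[\cite{Guan}]\label{thm:Guan}
Let $\Omega_0\Subset\Omega_1\subset\C^n$ be bounded strongly pseudoconvex domains with smooth boundaries, with $\overline{\Omega_0}$ holomorphically convex in $\Omega_1$. Then the continuous plurisubharmonic solution of (\ref{eq:HCMA}) exists and belongs to $C^{1,1}(\overline\MR)$.
\end{theorem}

Otherwise we need only textbook facts: the Hopf lemma, the Oka--Weil theorem, and the comparison principle of \cite{BedfordTaylor}. The last says that if $V\subset\MR$ is open and $v\in C(\overline V)$ is plurisubharmonic in $V$ with $v\leq\Phi$ on $\partial V$, then $v\leq\Phi$ in $V$. We also recall that a smoothly bounded strongly pseudoconvex domain in $\C^n$, $n\geq2$, has a connected boundary and a defining function which is plurisubharmonic near the boundary. No result of \cite{Hu} is used.

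\section{The $\C$-Convexity of the Boundary and the Auxiliary Function}

In this section we check (\ref{eq:two}) for $x\in\partial\MR$. For a smooth boundary, Definition \ref{def:convex} says that the real Hessian of a defining function is positive definite on each complex tangent space. This condition is stable under $C^2$-small perturbations, and it implies strong pseudoconvexity and the hypothesis of Theorem \ref{thm:YK}. It also has the following known global form. We prove it by a quadratic perturbation, a device which \cite{Hu} uses to measure convexity.

\begin{lemma}\label{lem:boundary}
Let $E$ be smoothly bounded and strongly $\C$-convex, with defining function $r$. There is $c>0$ such that $|\partial r(x)\cdot(y-x)|\geq c|y-x|^2$ for all $x\in\partial E$ and $y\in\overline E$.
\end{lemma}

\begin{proof}
Take unitary coordinates centered at $x$ in which the complex tangent hyperplane is $\{z^n=0\}$. For $a\in\C^{n-1}$ consider the automorphism
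\begin{align}
S_a(z)=\big(z',\,z^n-(a\cdot z')^2\big)
\end{align}
of $\C^n$. As $a\to0$, both $S_a$ and its inverse tend to the identity in $C^2$ on bounded sets, uniformly in $x$. So there is $\epsilon>0$, independent of $x$, such that $S_a(E)$ is strongly $\C$-convex whenever $|a|^2\leq\epsilon$. Its complex tangent hyperplane at $0$ is still $\{z^n=0\}$. By Theorem \ref{thm:YK}, $z^n\neq(a\cdot z')^2$ for all $z\in E$ and all such $a$.

As $a$ varies, $(a\cdot z')^2$ takes every value of modulus at most $\epsilon|z'|^2$. Hence $|z^n|\geq\epsilon|z'|^2$ on $\overline E$, and so $|z|^2\leq(\epsilon^{-1}+\diam E)|z^n|$ there. The lemma follows, since $|\partial r(x)\cdot z|=|\partial r(x)||z^n|$ and $\min_{\partial E}|\partial r|>0$.
\end{proof}

The next lemma follows from Theorem \ref{thm:Guan} and the usual barriers. The details are in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
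The solution of Problem \ref{prob} belongs to $C^{1,1}(\overline\MR)$. It satisfies $0<\Phi<1$ in $\MR$ and $\nabla\Phi\neq0$ on $\partial\MR$.
\end{lemma}

On $\partial\Omega_i$, $i=0,1$, the form $\partial\Phi$ is therefore a continuous nonvanishing multiple of $\partial r_i$, where $r_i$ is a defining function of $\Omega_i$. By Lemma \ref{lem:boundary},
\begin{align}\label{eq:kappa}
\kappa:=\min_{i=0,1}\ \inf\Big\{\frac{|F(x,y)|}{|y-x|^2}:\ x\in\partial\Omega_i,\ y\in\overline{\Omega_i},\ y\neq x\Big\}>0 .
\end{align}
Since $\{\Phi\leq i\}=\overline{\Omega_i}$, this is the best constant in (\ref{eq:two}) for $x\in\partial\MR$.

The function $F$ is continuous on $\overline\MR\times\C^n$, locally Lipschitz, and holomorphic in $y$. For almost every $x\in\MR$ and every vector $(v,w)\in\C^n\times\C^n$ with $v\in K_x(\Phi)$,
\begin{align}\label{eq:dbarF}
\dbar F(v,w)=\sum_{j,k}\Phi_{j\overline k}(x)(y^j-x^j)\overline{v^k}=0 .
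\end{align}
This is the only differential identity for $F$ that we need.

\section{The Main Computation}

The following proposition replaces the maximum principle on leaves. The rank of the complex Hessian may vary from point to point, and the functions $f_i$ may have zeros.

\begin{proposition}[Maximum Principle Along Null Spaces]\label{prop:max}
Let $D\subset\C^N$ be a bounded open set and let $1\leq m<N$. Let $U\in C^{1,1}_{\rm loc}(D)$ be plurisubharmonic, and put $K_z=K_z(U)$. For $i=1,\dots,m$, let $h_i\in C^{1,1}_{\rm loc}(D)$ be real and let $f_i:D\to\C$ be locally Lipschitz. Assume that for almost every $z\in D$,
\begin{align}\label{eq:hyp}
\dim K_z\geq m,\qquad dd^ch_i\big|_{K_z}\geq0,\qquad \dbar f_i\big|_{K_z}=0 .
\end{align}
If the open set
\begin{align}
W=\{z\in D:\ |f_i(z)|<e^{h_i(z)}\ \text{ for }i=1,\dots,m\}
\end{align}
is relatively compact in $D$, then it is empty.
\end{proposition}

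\begin{proof}
Suppose $W\neq\emptyset$. Adding $\epsilon(|z|^2-\sup_D|z|^2)$ to each $h_i$ makes $W$ smaller, but leaves it nonempty if $\epsilon>0$ is small. So we may assume that $dd^ch_i$ is positive definite on $K_z$ for almost every $z$.

\medskip
{\bf Step 1.} We attach a closed $2$-form $\theta_i$ to each pair $(f_i,h_i)$, omitting the index $i$ in this step. Fix a smooth nondecreasing function $\chi$ on $\R$ which is zero on $(-\infty,0]$, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. Let
\begin{align}
g=h-\log|f|,
\end{align}
a continuous map from $D$ to $(-\infty,+\infty]$. On the open set $\{f\neq0\}$ put
\begin{align}\label{eq:theta}
\gamma=d^ch-\Imm\frac{df}{f},\qquad
\theta=d\big(\chi(g)\gamma\big)=\chi'(g)\,dg\wedge\gamma+\chi(g)\,dd^ch .
\end{align}
The last equality holds because $\Imm(df/f)$ is locally $d\arg f$, and so is closed. On the open set $\{g>1\}$, which contains the zeros of $f$, put $\theta=dd^ch$. The two definitions agree on the overlap. Thus $\theta$ is a closed real $2$-form on $D$ with locally bounded coefficients, and it vanishes where $g\leq0$.

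Now restrict to $K_z$. There $\dbar f=0$, so if $f(z)\neq0$ we have on $K_z$
\begin{align}
d^c\log|f|=\frac{\iu}{2}\Big(\frac{d\overline f}{\overline f}-\frac{df}{f}\Big)=\Imm\frac{df}{f}.
\end{align}
That is, $\gamma=d^cg$ on $K_z$, and
\begin{align}
\theta\big|_{K_z}=\big(\chi'(g)\,dg\wedge d^cg+\chi(g)\,dd^ch\big)\big|_{K_z}.
\end{align}
If $f(z)=0$, then $\theta=dd^ch$ at $z$. In either case, for almost every $z$ with $g(z)>0$, the restriction $\theta|_{K_z}$ is a positive definite $(1,1)$-form.

\medskip
{\bf Step 2.} Let $k$ be the largest integer such that $dd^cU$ has rank $k$ on a subset of $W$ of positive measure. By (\ref{eq:hyp}), $0\leq k\leq N-m$. With $\omega_0$ the Euclidean K\"ahler form of $\C^N$, put
\begin{align}
\Theta=\theta_1\wedge\dots\wedge\theta_m,\qquad T=(dd^cU)^k\wedge\omega_0^{N-m-k}.
\end{align}
The form $\Theta$ is closed and vanishes outside $W$, so it has compact support in $D$. The form $T$ is a product of $N-m\geq1$ factors, each equal to $dd^cU$ or to $\omega_0=\frac12dd^c|z|^2$. So $T=d\eta$ for a form $\eta$ with locally bounded coefficients, and
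\begin{align}\label{eq:stokes}
\int_W\Theta\wedge T=\int_Dd(\Theta\wedge\eta)=0 .
\end{align}

We now evaluate the integrand at almost every $z\in W$. If the rank of $dd^cU$ at $z$ is less than $k$, then $T=0$ at $z$. If the rank equals $k$, choose complex linear coordinates $w$ in which $dd^cU(z)=\iu\sum_{j\leq k}dw^j\wedge d\overline{w^j}$. Then
\begin{align}
(dd^cU)^k=k!\prod_{j\leq k}\iu\,dw^j\wedge d\overline{w^j},\qquad K_z=\{w^1=\dots=w^k=0\}.
\end{align}
Multiplication by $(dd^cU)^k$ kills every term containing $dw^j$ or $d\overline{w^j}$ with $j\leq k$. So the other $N-k$ factors of $\Theta\wedge T$ enter only through their restrictions to $K_z$. By Step 1, these restrictions are $N-k$ positive definite $(1,1)$-forms on a space of dimension $N-k$, and their product is a positive volume form.

Hence $\Theta\wedge T\geq0$ almost everywhere in $W$, with strict inequality on a set of positive measure. This contradicts (\ref{eq:stokes}).
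\end{proof}

\begin{remark}
The condition $m<N$ makes $T$ exact, and it cannot be dropped: take $N=m=1$, $U=h_1=0$ and $f_1(z)=z$ on $\{|z|<2\}$. For $U=0$ and $m=1$, the proposition contains the familiar fact that the zero set of a holomorphic function of several variables cannot be compact and nonempty. It is this Hartogs phenomenon which makes a deformation of the ring unnecessary.
\end{remark}

\section{Lower Bound for the Norm of the Gradient}

We first prove (\ref{eq:two}) when $y$ lies in the inner domain.

\begin{proposition}\label{prop:inner}
For all $x\in\overline\MR$ and $y\in\overline{\Omega_0}$ we have $|F(x,y)|\geq\kappa|y-x|^2$.
\end{proposition}

\begin{proof}
By continuity we may assume $y\in\Omega_0$. Fix $0<\kappa'<\kappa$. We apply Proposition \ref{prop:max} with $N=n\geq2$, $m=1$, $D=\MR$, $U=\Phi$ and
\begin{align}
f_1(x)=F(x,y),\qquad h_1(x)=\log(\kappa'|y-x|^2).
\end{align}
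The conditions (\ref{eq:hyp}) follow from (\ref{eq:HCMA}), the plurisubharmonicity of $h_1$, and (\ref{eq:dbarF}). Since $y$ belongs to both $\Omega_0$ and $\Omega_1$, (\ref{eq:kappa}) gives $|f_1|>e^{h_1}$ on all of $\partial\MR$. So $W=\{|f_1|<e^{h_1}\}$ is relatively compact in $\MR$, and hence empty. Now let $\kappa'\to\kappa$.
\end{proof}

Given $x\in\overline\MR$, choose $y\in\overline{\Omega_0}$ with $|y-x|\geq\frac12\diam\Omega_0$. Since $|F(x,y)|\leq\frac12|\nabla\Phi(x)||y-x|$, we obtain
\begin{align}\label{eq:grad}
|\nabla\Phi|\geq\kappa\diam\Omega_0\qquad\text{on }\overline\MR .
\end{align}
This proves Theorem \ref{thm:main}(a).

\section{Convexity and Rank Estimates}

In Section \ref{sec:two} we prove Theorem \ref{thm:two}. Parts (b) and (c) of Theorem \ref{thm:main} are read off from it in Sections \ref{sec:convex} and \ref{sec:rank}.

\subsection{Proving the Two-Point Estimate}\label{sec:two}

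Fix $0<\kappa'<\kappa$ and $\delta>0$. We apply Proposition \ref{prop:max} with $N=2n$, $m=2$ and
\begin{align}
D&=\{(x,y)\in\MR\times\MR:\ x\neq y\}, & U&=\Phi(x)+\Phi(y),\\
f_1&=F(x,y), & h_1&=\log(\kappa'|y-x|^2),\\
f_2&=1, & h_2&=\Phi(x)-\Phi(y)-\delta .
\end{align}
Almost everywhere, the null space of $dd^cU$ is $K_x(\Phi)\times K_y(\Phi)$, which has dimension at least $2$. On this space $dd^ch_2$ vanishes, and so does $\dbar f_1$, by (\ref{eq:dbarF}). The function $h_1$ is smooth and plurisubharmonic on $D$. Thus (\ref{eq:hyp}) holds.

To see that $W$ is relatively compact in $D$, let $(x,y)\in\overline W\subset\overline\MR\times\overline\MR$. Then
\begin{align}
\Phi(x)\geq\Phi(y)+\delta,\qquad |F(x,y)|\leq\kappa'|y-x|^2 .
\end{align}
As $0\leq\Phi\leq1$, the first inequality shows that $x\neq y$, $x\notin\partial\Omega_0$ and $y\notin\partial\Omega_1$. The second then shows that $x\notin\partial\Omega_1$, by (\ref{eq:kappa}), and that $y\notin\partial\Omega_0$, by Proposition \ref{prop:inner}. So $\overline W\subset D$, and $W$ is empty.

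Letting $\delta\to0$ and $\kappa'\to\kappa$, we get (\ref{eq:two}) for $x,y\in\MR$ with $\Phi(y)<\Phi(x)$. By (\ref{eq:grad}), each $y\in\MR$ is a limit of points where $\Phi<\Phi(y)$, so the inequality extends to $\Phi(y)=\Phi(x)$. Since $0<\Phi<1$ in $\MR$, every remaining pair in (\ref{eq:two}) has $x\in\partial\Omega_1$ or $y\in\overline{\Omega_0}$. These pairs are covered by (\ref{eq:kappa}) and Proposition \ref{prop:inner}. Theorem \ref{thm:two} is proved. \qed

\subsection{Strong $\C$-Convexity of the Sublevel Sets}\label{sec:convex}

Let $0<t<1$. By (\ref{eq:grad}) and the implicit function theorem, $\partial\Omega_t=\{\Phi=t\}$ is a $C^{1,1}$ hypersurface. On each component of $\Omega_t$ the function $\Phi$ attains a minimum, and by (\ref{eq:grad}) the minimum point is not in $\MR$. So every component meets the connected set $\overline{\Omega_0}\subset\Omega_t$, and $\Omega_t$ is connected.

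Let $p\in\partial\Omega_t$ and $b=|\partial\Phi(p)|>0$. Choose unitary coordinates centered at $p$ with $\partial\Phi(p)=-b\,dz^n$. Near $p$,
\begin{align}
\Omega_t=\{\Ree z^n>\rho(z',\Imm z^n)\},
\end{align}
where $\rho\in C^{1,1}$, $\rho(0)=0$ and $\nabla\rho(0)=0$. With $x=p$, the estimate (\ref{eq:two}) reads
\begin{align}\label{eq:local}
b\,|z^n|\geq\kappa|z|^2\qquad\text{for }z\in\overline{\Omega_t}.
\end{align}
Let $z'\neq0$ be small. By (\ref{eq:local}) the point $(z',0)$ is outside $\overline{\Omega_t}$, so $\rho(z',0)>0$. Applying (\ref{eq:local}) to the boundary point $(z',\rho(z',0))$ then gives
\begin{align}\label{eq:rho}
\rho(z',0)\geq\frac{\kappa}{b}|z'|^2 .
\end{align}
Since $b\leq\frac12\max_{\overline\MR}|\nabla\Phi|$, this proves Theorem \ref{thm:main}(b).

\subsection{The Rank Estimate}\label{sec:rank}

We keep these coordinates and assume that $\Phi$ is twice differentiable at $p$, as it is at almost every point of $\MR$. The derivative of $\Phi$ with respect to $\Ree z^n$ is $-2b+o(1)$ near $p$. Integrating it from $(z',0)$ to $(z',\rho(z',0))$ and using (\ref{eq:rho}), we find
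\begin{align}
\Phi(z',0)-t=(2b+o(1))\,\rho(z',0)\geq(2\kappa+o(1))|z'|^2 .
\end{align}
By Taylor's formula, for every $v\in\C^{n-1}$,
\begin{align}
\sum\Phi_{\alpha\overline\beta}(p)v^\alpha\overline{v^\beta}
+\Ree\sum\Phi_{\alpha\beta}(p)v^\alpha v^\beta\geq2\kappa|v|^2 .
\end{align}
Replacing $v$ by $\iu\,v$ changes the sign of the second sum only. So the Hermitian form $L(w)=\sum\Phi_{j\overline k}(p)w^j\overline{w^k}$ satisfies
\begin{align}\label{eq:levi}
L(w',0)\geq2\kappa|w'|^2 .
\end{align}
By the min-max principle, $n-1$ eigenvalues of $L$ are at least $2\kappa$. By (\ref{eq:HCMA}), the remaining one is $0$ for almost every $p$. Thus, almost everywhere, the rank is $n-1$ and
\begin{align}
(\iu\ddbar\Phi)^{n-1}\wedge\omega_0\geq\frac{(2\kappa)^{n-1}}{n}\,\omega_0^n .
\end{align}

It remains to treat $e^\Phi$. Its complex Hessian at $p$ is $e^t\big(L(w)+b^2|w^n|^2\big)$. Let $M$ be an upper bound for the eigenvalues of $(\Phi_{j\overline k})$ in $\MR$, which exists because $\Phi\in C^{1,1}(\overline\MR)$. Since $L\geq0$, (\ref{eq:levi}) gives $2\kappa|w'|^2\leq2L(w)+2M|w^n|^2$. Hence
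\begin{align}
\kappa|w|^2\leq L(w)+(M+\kappa)|w^n|^2\leq\max\Big\{1,\frac{M+\kappa}{b^2}\Big\}\big(L(w)+b^2|w^n|^2\big).
\end{align}
By (\ref{eq:grad}), $b$ has a positive lower bound independent of $p$. So $\iu\ddbar e^\Phi\geq c\,\omega_0$ almost everywhere, for some $c>0$.

The currents in (\ref{eq:rank}) are given by their bounded pointwise coefficients, as noted in Section \ref{sec:notation}. So both inequalities hold in the sense of currents. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Polynomial Convexity and Boundary Barriers}\label{app}

Here we prove Lemma \ref{lem:basic}. To apply Theorem \ref{thm:Guan} we need the following known fact; compare \cite[Proposition 2.1.9]{APS} and \cite[Appendix B]{Hu}. The proof is Oka's argument of moving hypersurfaces.

\begin{lemma}\label{lem:poly}
If $E\subset\C^n$, $n\geq2$, is smoothly bounded and strongly $\C$-convex, then $X=\overline E$ is polynomially convex.
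\end{lemma}

\begin{proof}
Let $\widehat X$ be the polynomial hull of $X$, and let $r=\dist(\cdot,X)$. For small $\delta>0$, the collar $V=\{0<r<\delta\}$ is connected, $r$ is smooth on $V$, and the domains $\{r<s\}$ with $0<s<\delta$ are strongly $\C$-convex. For $x\in V$ put $\ell_x(z)=\partial r(x)\cdot(z-x)$. By Theorem \ref{thm:YK}, $\ell_x$ has no zero on $X$.

Let $V'$ be the open set of those $x\in V$ for which $\ell_x$ has no zero on $\widehat X$. For $x\in V'$, the Oka--Weil theorem shows that $1/\ell_x$ is a uniform limit of polynomials on $\widehat X$, so
\begin{align}
\min_{\widehat X}|\ell_x|=\min_X|\ell_x| .
\end{align}
Both sides are continuous in $x$, and the right side is positive on $V$. Hence $V'$ is closed in $V$. If $x$ is a point of $\{r=\delta/2\}$ farthest from the origin, then $\{\ell_x=0\}$ misses the ball $\{|z|<|x|\}$, which contains $\widehat X$. So $V'$ is nonempty, and $V'=V$.

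Since $\ell_x(x)=0$, it follows that $\widehat X\cap V=\emptyset$. The function equal to $0$ near $X$ and to $1$ near $\widehat X\setminus X$ is therefore holomorphic near $\widehat X$. By the Oka--Weil theorem there is a polynomial $P$ with $|P|<\frac12$ on $X$ and $|P|>\frac12$ on $\widehat X\setminus X$. By the definition of the hull, $\widehat X=X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
By Lemma \ref{lem:poly}, $\overline{\Omega_0}$ is holomorphically convex in $\Omega_1$. So $\Phi\in C^{1,1}(\overline\MR)$ by Theorem \ref{thm:Guan}.

The ring $\MR$ is connected, because $\Omega_1$ and $\partial\Omega_0$ are. Since $\Phi$ is subharmonic and nonconstant, $\Phi<1$ in $\MR$, and the Hopf lemma gives $\nabla\Phi\neq0$ on $\partial\Omega_1$.

Given $z\in\MR$, Lemma \ref{lem:poly} provides a polynomial $P$ with $|P|\leq1$ on $\overline{\Omega_0}$ and $|P(z)|>1$. For small $\epsilon>0$ we have $\epsilon(|P|^2-1)\leq\Phi$ on $\partial\MR$, and hence in $\MR$ by comparison. So $\Phi(z)>0$.

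Finally, let $r_0$ be a defining function of $\Omega_0$ which is plurisubharmonic near $\partial\Omega_0$, and let $V=\{0<\dist(\cdot,\overline{\Omega_0})<\delta\}$ with $\delta$ small. On the outer boundary of $V$ the function $\Phi$ has a positive minimum. So for small $\epsilon>0$ we have $\epsilon r_0\leq\Phi$ on $\partial V$, and hence in $V$. Both sides vanish on $\partial\Omega_0$, so $\nabla\Phi\neq0$ there.
\end{proof}

\end{document}
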